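\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Multiphoton quantum memory using a chain of intra-atomic frequency combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photonic quantum processors need memories for entangled states of several photons. An intra-atomic frequency comb (I-AFC) lets one atom produce a photon echo, but one photon saturates the atom, and the existing theory of the I-AFC is linear in the field. Here we solve the saturated problem. We show that a chain of $n$ impedance-matched I-AFC atoms, the smallest possible number, stores an arbitrary multimode state of $n$ photons. The echo is emitted forward and needs no control field. Apart from spontaneous decay, its fidelity tends to one as the number $N$ of teeth grows, with an explicit error bound, whatever the relative frequencies of the atoms. A single $\pi$ pulse extends the memory to any photon number up to the number of atoms, and heralds that number. For a two-photon Fock pulse we find the least infidelity that two cascaded $N$-tooth single-photon memories can reach: it is $4/(\pi^2N)$ at large $N$. We also show that Doppler broadening destroys the forward echo of a weakly coupled vapor but not that of the chain. As an example, we outline a nine-tooth comb in cesium.
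\end{abstract}

\maketitle

\section{Introduction}

Photonic computing and error-corrected quantum communication use states of several photons that are entangled in time bins or in polarization. To synchronize such states one needs a memory that accepts all the photons, in modes not known beforehand, and returns them with their correlations intact.

The atomic frequency comb (AFC) is a leading multimode protocol~\cite{Afzelius2009}. Its forward echo is limited to an efficiency of $54\%$. An impedance-matched cavity removes this limit~\cite{Afzelius2010,Moiseev2010}, and about $90\%$ has now been reached in crystals~\cite{Sun2026,Liu2026}. Teja, Simon and Goyal proposed to build the comb from the transitions of each individual atom~\cite{Teja2019}. For this intra-atomic frequency comb (I-AFC) in cesium they calculated efficiencies of $48\%$ forward and $90\%$ backward, and they argued that different atoms need not have the same frequency. Later work treated imperfect combs~\cite{Teja2020} and structured light~\cite{Chanchal2021}. The result closest to ours is that of Chanchal, Teja and Goyal, who found numerically that one I-AFC atom in a cavity approaches unit efficiency for a weak pulse~\cite{Chanchal2022}.

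All these calculations assume that the atoms remain unexcited, and this leaves a gap. One atom cannot hold a second photon. A weakly coupled ensemble can, but its echo does require equal atomic frequencies, as we show below. In this paper we close the gap by making use of saturation. We prove that a matched I-AFC atom delays the earliest photon of a pulse by the echo time and lets the others pass. A chain of $n$ such atoms therefore delays each of $n$ photons exactly once and reproduces the whole state. The frequency offset of each atom contributes only a global phase. We bound the error for combs with a finite number of teeth, and for two photons we determine the optimal error, including its constant.

Emitters that act on the first photon only are known from photon subtraction~\cite{Rosenblum2016,Stiesdal2021}, and arrays of emitters have been proposed as photon counters~\cite{Malz2019,Pasharavesh2025}. Chains of two-level emitters delay photon bound states by a number-dependent amount~\cite{Mahmoodian2020,Yang2026}, and two emitters can sort one photon from two for an optimized pulse shape~\cite{Yang2022}. The comb adds a coherent record of the arrival time, which is erased on emission. This is what turns the chain into a memory for arbitrary states.

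The paper proceeds as follows. Section~\ref{Sec:IAFC} recalls the single-photon echo of one atom. Section~\ref{Sec:Chain} presents the chain: a toy model in Subsec.~\ref{Sub:Toy}, finite combs in Subsec.~\ref{Sub:Finite}, and cesium in Subsec.~\ref{Sub:Cs}. Section~\ref{Sec:Doppler} treats Doppler broadening, and Sec.~\ref{Sec:Conclusion} concludes. The longer derivations are in the Appendices.

\section{Intra-atomic frequency comb: an introduction}\label{Sec:IAFC}

We use the I-AFC of Ref.~\cite{Teja2019} with one ground state $\ket g$ and $N$ excited states $\ket m$. The atom is coupled to a unidirectional optical channel, such as a chiral waveguide or a fast one-sided cavity with a circulator. In the rotating-wave and Markov approximations, with $\hbar=1$,
\begin{align}
H&=\sum_m\Big(\nu_m-\frac{\mi\gamma}{2}\Big)\ket m\!\bra m+\mi\big[\sigma a^\dagger(t)-\sigma^\dagger a(t)\big],\nonumber\\
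\sigma&=\sum_m\sqrt{\Gamma_m}\ket g\!\bra m .\label{Eq:H}
\end{align}
Here $[a(t),a^\dagger(t')]=\delta(t-t')$, $\nu_m$ is the detuning of tooth $m$, $\Gamma_m$ is its decay rate into the channel, and $\gamma$ is the rate of loss to other modes. We make no weak-excitation approximation.

We write $\tilde f(\omega)=\int e^{\mi\omega t}f(t)\,dt$ and take norms in frequency with the measure $d\omega/2\pi$. The spectrum of a single photon is multiplied by
\begin{align}
Y(\omega)=\frac{1-p(\omega)}{1+p(\omega)},\quad
p(\omega)=\frac{\mi}{2}\sum_m\frac{\Gamma_m}{\omega-\nu_m+\mi\gamma/2}.\label{Eq:Y}
\end{align}
We call the comb \emph{uniform and matched} if $N$ is odd and
\begin{align}
\nu_m=\delta+m\Delta,\quad \Gamma_m=\frac{2\Delta}{\pi},\quad |m|\le\frac{N-1}{2}.\label{Eq:Comb}
\end{align}
The offset $\delta$ may differ from atom to atom. The echo time and the half width of the comb are
\begin{align}
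T=2\pi/\Delta,\qquad W=N\Delta/2=\pi N/T .
\end{align}
For $N\to\infty$ we have $p\to p_\infty=\mi\cot(zT/2)$, where $z=\omega-\delta+\mi\gamma/2$, and so
\begin{align}
Y_\infty(\omega)=\lambda e^{\mi\omega T},\qquad\lambda=-e^{-\mi\delta T-\gamma T/2}.\label{Eq:Yinf}
\end{align}
The photon is completely absorbed and returns after a time $T$. This is the impedance matching of Refs.~\cite{Afzelius2010,Moiseev2010}, applied to one atom as in Ref.~\cite{Chanchal2022}.

\section{Chain of intra-atomic frequency combs}\label{Sec:Chain}

We now place $M$ atoms one after another in the channel and measure all times in the retarded frame. The input is any state of $n$ photons in the window $(0,T)$,
\begin{align}
\ket\psi=\int_{t_1<\dots<t_n}\!\!\!\!\!\! d^nt\;\psi(t_1,\dots,t_n)\,a^\dagger(t_1)\cdots a^\dagger(t_n)\ket0 .\label{Eq:psi}
\end{align}
We set $\psi=0$ unless $0<t_1<\dots<t_n<T$, and normalize it so that $\int|\psi|^2=1$. Let $\ket{\psi_T}$ be the same state delayed by $T$. The fidelity is
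\begin{align}
F=|\braket{\psi_T|\psi_{\rm out}}|^2 .
\end{align}
The output is not renormalized after loss. Hence $F$ is also a lower bound on the efficiency, that is, on the probability that all $n$ photons appear in the echo window $(T,2T)$.

If each atom has two identical combs, one for each polarization, the polarization label of a photon simply travels with it. The error bounds below then also hold for states entangled in polarization.

\subsection{Chain of I-AFCs: A toy model}\label{Sub:Toy}

We first describe the mechanism for infinite combs. It is the limit $N\to\infty$ of the results in the next subsection.

The atom absorbs the earliest photon at $t_1$. Its dipole dephases at once and revives only at $t_1+T$. In between, the atom cannot absorb, because it is excited, and it cannot be stimulated to emit, because its dipole vanishes. The other photons therefore pass freely. Up to the factor $\lambda$, the atom acts on the arrival times as
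\begin{align}
U:\ (t_1,t_2,\dots,t_n)\mapsto(t_2,\dots,t_n,t_1+T).\label{Eq:U}
\end{align}
The atom ends in $\ket g$, so it keeps no record of $t_1$.

The new times again span less than $T$. The second atom thus delays the photon at $t_2$, and so on. After $n$ atoms,
\begin{align}
\ket{\psi_{\rm out}}=(-1)^ne^{-\mi(\delta_1+\dots+\delta_n)T}e^{-n\gamma T/2}\ket{\psi_T}.\label{Eq:Ideal}
\end{align}
Each atom is excited once, for a time $T$, in every branch of the superposition. This is why the offsets $\delta_j$ give only a global phase.

If $M$ is a multiple of $n$, the pulse is delayed by $MT/n$ without distortion. In particular, two atoms send one-photon and two-photon pulses of any shape into different time windows.

\subsection{Multilevel atoms: Finite number of teeth}\label{Sub:Finite}

{\em Photon echo:} Let $M=n$, and let atom $j$ have an arbitrary comb, uniform or not, with response $Y_j$. For any constants $\lambda_j$ of modulus $e^{-\gamma T/2}$ define
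\begin{align}
\epsilon_j=\big\|[Y_j(\omega_j)-\lambda_je^{\mi\omega_jT}]\,\tilde\psi(\omega_1,\dots,\omega_n)\big\|.\label{Eq:epsj}
\end{align}
This quantity involves only the linear response of one atom. In Appendix~\ref{App:Scatter} we solve the $n$-photon problem and prove that
\begin{align}
\big\|\psi_{\rm out}-\lambda_1\cdots\lambda_n\psi_T\big\|\le\epsilon\equiv\sqrt n\sum_{j=1}^n\epsilon_j .\label{Eq:Main}
\end{align}
It follows that
\begin{align}
\sqrt F\ge e^{-n\gamma T/2}-\epsilon,\qquad F\ge1-\epsilon^2\ \text{ if }\gamma=0 .\label{Eq:F}
\end{align}
The second form holds because, without loss, $1-F$ is the squared distance from $\psi_{\rm out}$ to the ray of $\psi_T$.

For uniform matched combs, Appendix~\ref{App:Uniform} gives
\begin{align}
\epsilon\le3.4\sqrt{\frac{n(n-1)\rho}{W}}+\frac{2.2\,n^{3/2}}{W}\Big(\bar\omega+\bar\delta+\frac\gamma2\Big).\label{Eq:Explicit}
\end{align}
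Here $\bar\omega$ is the root-mean-square detuning of an input photon, $\bar\delta=\sum_j|\delta_j|/n$, and $\rho=\int\braket{a^{\dagger2}(t)a^2(t)}dt$ measures how often two photons coincide. For $\gamma=0$ the infidelity is therefore $O(1/N)$ for every input with finite $\bar\omega$. It is $O(1/N^2)$ if $\rho=0$, as for time-bin cluster states with at most one photon per bin.

The bound is uniform over a multimode space. For every state of $n$ photons in the modes $\sqrt{2/T}\sin(k\pi t/T)$, $k=1,\dots,K$,
\begin{align}
\epsilon\le2.8\,n(n-1)\sqrt{\frac KN}+2.2\,n^{3/2}\Big(\frac KN+\frac{\bar\delta+\gamma/2}{W}\Big).\label{Eq:Modes}
\end{align}
This bounds an operator norm, so it also holds for photons entangled with another system.

The memory is economical in two respects. At $t=T$ it holds all $n$ photons, so fewer than $n$ atoms cannot work. Moreover, at fixed $n$ and $\epsilon$, Eq.~\eqref{Eq:Modes} allows $K\propto N$. The chain then stores $\log_2\binom{K+n-1}{n}=n\log_2N-O(1)$ qubits. This is within a constant of the limit $n\log_2(N+1)$ set by the dimension of the atomic state space.

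{\em Action of the $\pi$ pulse:} Suppose we know only that $n\le M$. The unused atoms would reabsorb the echo. To prevent this, at $t=T$ we apply to all atoms a short $\pi$ pulse from $\ket g$ to an uncoupled state $\ket{g'}$. It leaves excited atoms unchanged. We count the outcome as correct if the light is in $\ket{\psi_T}$ and exactly the atoms $n+1,\dots,M$ end in $\ket{g'}$.

The amplitude of this outcome equals the echo amplitude of the chain of $n$ atoms. Indeed, in any history that contributes, no photon has left before $T$ and the last $M-n$ atoms are in $\ket g$ at $T$. Hence the first $n$ atoms are all excited at $T$, and no light has passed atom $n$. The pulse does not affect these atoms, and it decouples the rest. The contributing histories are therefore those of the shorter chain.

Thus the fidelity bounds above hold for every $n\le M$, with the same storage time. Counting the atoms in $\ket{g'}$ heralds $n$ without disturbing the stored state. For longer storage, the excited states can be moved at $t=T$ to an identical spin comb, as in Ref.~\cite{Teja2019}, and returned after any multiple of $T$. For uniform combs and ideal pulses this adds only a global phase.

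{\em Superpositions of photon numbers:} Heralding removes the coherence between different $n$. If that coherence is needed, one can replace the $\pi$ pulse by the time reversal of Refs.~\cite{Moiseev2001,Kraus2006}. At $t=T$ one changes the sign of all detunings, offsets included, and reverses the order of the chain. Every superposition of up to $M$ photons is then returned time reversed, with an overlap no smaller than the least of the fidelities $F$ of its components (Appendix~\ref{App:Reverse}).

{\em Optimum fidelity:} The $1/N$ law cannot be improved by a better comb. Take $\gamma=0$ and two photons in the same mode $f(t)$. For two uniform matched combs with $\delta_j=0$, Appendix~\ref{App:Optimum} gives
\begin{align}
1-F&=\frac{4\kappa}{\pi^2N}\;T\!\int|f|^4dt+o(1/N),\label{Eq:Two}\\
\kappa&=\zeta(3)+\frac{\pi^2}{12}-\frac34\approx1.275 .\nonumber
\end{align}
The factor $T\int|f|^4dt$ approaches one for a flat pulse that fills the window. A fixed number of additional teeth brings $\kappa$ as close to one as desired.

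Conversely, take any pulse $f$ and any two atoms with $N$ excited states, with arbitrary $\nu_m$ and $\Gamma_m$. Let $\ell$ be the larger of their infidelities when each alone stores one photon in the mode $f$. If $2\ell\le\mu^2$, then
\begin{align}
\sqrt F\le1-\mu^2+2\mu\sqrt{2\ell},\qquad\mu^2=\frac{4}{\pi^2(2N+1)} .\label{Eq:Converse}
\end{align}
Hence at least one of $\ell$ and $1-F$ is of order $1/N$ or larger. Among good single-photon memories, meaning $\ell=o(1/N)$, the optimum over combs and pulses is
\begin{align}
(1-F)_{\rm opt}=\frac{4+o(1)}{\pi^2N}.\label{Eq:Opt}
\end{align}
The reason is that the earlier and the later photon of a Fock pulse are entangled, with infinite Schmidt rank, while an atom can hold only $N$ Schmidt modes.

\subsection{Chain of cesium atoms}\label{Sub:Cs}

The cesium comb of Ref.~\cite{Teja2019} uses many ground states, a case that our analysis does not cover. A comb with one ground state can instead be synthesized from Zeeman sublevels. Let $\ket g$ be the stretched sublevel of the lower hyperfine ground level. It couples to one optically excited state $\ket e$, which decays into the channel at the rate $\Gamma_0$ and elsewhere at the rate $\Gamma_0/C$. A continuous laser couples $\ket e$, with matrix element $\Omega$, to the stretched sublevel of the upper hyperfine ground level.

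That level has $N=9$ sublevels, and a magnetic field resolves the transitions between neighbors. We drive these transitions resonantly with the matrix elements
\begin{align}
J_k=\frac{k\Delta}{2}\sqrt{\frac{N^2-k^2}{4k^2-1}},\qquad k=1,\dots,N-1 .
\end{align}
These are the recurrence coefficients of the discrete Chebyshev polynomials, which are orthogonal for equal weights on $N$ equidistant points. The dressed states therefore have energies $m\Delta$, and each has the weight $1/N$ on the stretched sublevel. For $\Omega^2=W\Gamma_0/\pi$, eliminating the dressed states gives the first of Eqs.~\eqref{Eq:Y} with
\begin{align}
\frac1p=p_N+\frac1C-\frac{2\mi\omega}{\Gamma_0},
\end{align}
where $p_N$ is the function $p$ of the comb~\eqref{Eq:Comb} with $\delta=\gamma=0$.

Replacing $p$ by $1/p$ only changes the sign of $Y$. By Eq.~\eqref{Eq:Lip}, $-Y$ thus differs from the response of that comb by at most $2/C+4|\omega|/\Gamma_0$. Appendix~\ref{App:Scatter} applies to this atom without change. Equation~\eqref{Eq:Explicit} then holds with $\bar\delta=\gamma=0$, with $1/W$ replaced by $1/W+2/\Gamma_0$, and with an added term $2n^{3/2}/C$. The fidelity obeys $\sqrt F\ge1-\epsilon$.

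For two photons in a half-sine pulse, the leading term of Eq.~\eqref{Eq:Two} is $0.77/N$, or about $9\%$ for $N=9$. This number is only an indication. It assumes large $C$ and $\Gamma_0/W$, and it omits the remainder in Eq.~\eqref{Eq:Two} and off-resonant couplings to other sublevels.

\section{Effect of Doppler broadening on the chain}\label{Sec:Doppler}

An atom moving along a waveguide with constant velocity $v_j$ and constant coupling has the offset $\delta_j=kv_j$. We neglect recoil. Let the $v_j$ be independent Gaussian variables with zero mean and standard deviation $v_{\rm th}$. The root mean square of $\bar\delta$ is at most $kv_{\rm th}$. By Minkowski's inequality, Eqs.~\eqref{Eq:F}--\eqref{Eq:Modes} hold for the thermally averaged fidelity, with $\bar\delta$ replaced by $kv_{\rm th}$. The Doppler width need only be small compared with the \emph{whole comb}. It may exceed the spacing of the teeth, and at any temperature $F\to e^{-n\gamma T}$ as $N\to\infty$.

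A weakly coupled ensemble behaves differently, even for one photon. Take $M$ infinite combs whose rates are $\beta$ times the matched value. Equation~\eqref{Eq:Y} gives
\begin{align}
Y_j=\frac{r-\xi_j}{1-r\xi_j}=r-(1-r^2)\xi_j+O(\xi_j^2),
\end{align}
with $r=(1-\beta)/(1+\beta)$ and $\xi_j=e^{\mi(\omega-\delta_j)T-\gamma T/2}$. The first echo is the part of $\prod_jY_j$ that is linear in the $\xi_j$. Its mean efficiency is
\begin{align}
\eta={}&e^{-\gamma T}(1-r^2)^2r^{2M-2}\nonumber\\
&\times\big[M+M(M-1)e^{-(kv_{\rm th}T)^2}\big].\label{Eq:Ensemble}
\end{align}
When $kv_{\rm th}T\to\infty$ only the first term remains. Since $M(1-r^2)r^{2M-2}$ is a binomial probability, we then have $\eta\le1-r^2$. The efficiency cannot exceed the probability that \emph{one} atom absorbs the photon.

For a vapor we let $M\to\infty$ at fixed optical depth $d=-M\ln r^2$ and find
\begin{align}
\eta=d^2e^{-d}\,e^{-\gamma T}\,e^{-(kv_{\rm th}T)^2}.
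\end{align}
For the wavelength, echo time and temperature of Ref.~\cite{Teja2019} (388~nm, 3~ns and 100~K), the last factor is about $e^{-15}$. That work found no such factor because it averaged output intensities calculated with one velocity for the whole cell. In a gas the velocities differ from atom to atom, and their amplitudes must be added as in Eq.~\eqref{Eq:Ensemble}. The Doppler immunity proposed there thus fails for the forward echo of a vapor, but it holds for the matched chain.

\section{Conclusion}\label{Sec:Conclusion}

We have extended the I-AFC memory from one photon to arbitrary multimode states of $n$ photons. A chain of $n$ matched atoms returns such a state in the forward direction. In the limit of many teeth its fidelity is limited only by spontaneous decay, and it does not depend on the relative frequencies of the atoms. One $\pi$ pulse makes the memory work for an unknown photon number and heralds that number. For two photons the optimal infidelity is $4/(\pi^2N)$, and uniform combs come within a factor $1.28$ of it.

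The scheme requires strong unidirectional coupling of every atom and a comb with a single ground state. Our general bound is useful only for $N\gg n^4K$, and we do not claim that this dependence on $n$ is tight. The sharp constant for more than two photons remains open.

\appendix

\section{Multiphoton scattering by the chain}\label{App:Scatter}

In normal order, the evolution operator $V$ of Eq.~\eqref{Eq:H} obeys~\cite{Gardiner1985,Hudson1984}
\begin{align}
\dot V&=a^\dagger(t)\sigma V-\sigma^\dagger Va(t)-GV,\label{Eq:QSDE}\\
G&=\sum_m(\mi\nu_m+\gamma/2)\ket m\!\bra m+\tfrac12\sigma^\dagger\sigma .\nonumber
\end{align}
The scattering operator $S=\bra gV(\infty,-\infty)\ket g$ is a contraction, and it preserves norms if $\gamma=0$. We iterate Eq.~\eqref{Eq:QSDE}. Because $\sigma^2=0$ and $G$ acts only on the excited states, absorptions and emissions alternate:
\begin{align}
S=\sum_{k\ge0}\int\prod_{i=1}^kh(s_i-t_i)\,\prod_{i=1}^ka^\dagger(s_i)\prod_{i=1}^ka(t_i).\label{Eq:S}
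\end{align}
The integral runs over $t_1<s_1<\dots<t_k<s_k$, and
\begin{align}
h(t)=-\theta(t)\bra g\sigma e^{-Gt}\sigma^\dagger\ket g .\label{Eq:h}
\end{align}
Such time-domain solutions are known for two-level atoms~\cite{Roulet2016}. The derivation holds for any Hamiltonian and any loss within the excited states. For one photon $S$ is the convolution $Y$ with the kernel $\delta+h$. Its Fourier transform is Eq.~\eqref{Eq:Y}, because $\sigma^\dagger\sigma$ has rank one.

Now apply Eq.~\eqref{Eq:S} to an ordered wave function $\phi(t_1,\dots,t_n)$. The earliest photon is either untouched or absorbed in the first interval. It therefore leaves at a time $s$ with the amplitude $(\delta+h)(s-t_1)$. Photons that arrive before $s$ are untouched, because the intervals cannot overlap. Photons that arrive after $s$ are subject to the same sum~\eqref{Eq:S}. Hence
\begin{align}
S\phi=\sum_{k=1}^nR_k\,\Theta_k\,Y^{(1)}\phi .\label{Eq:Rec}
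\end{align}
Here $Y^{(1)}$ acts on the first variable and produces a function of $(s,t_2,\dots,t_n)$. The operator $\Theta_k$ restricts it to the region where exactly $k-1$ of the times $t_2,\dots,t_n$ precede $s$. The operator $R_k$ arranges the first variables as $(t_2,\dots,t_k,s)$ and applies $S$ to the last $n-k$ variables. By causality these last photons leave after $s$, so the result is ordered. Each $R_k$ is thus a contraction, and the $\Theta_k$ are mutually orthogonal projectors.

Suppose that $\phi$ vanishes unless $t_n-t_1<T$, and let $D^{(1)}$ delay the first variable by $T$. Then $D^{(1)}\phi$ lies in the range of $\Theta_n$, and $R_nD^{(1)}\phi=U\phi$ with $U$ from Eq.~\eqref{Eq:U}. For any constant $\lambda$,
\begin{align}
S\phi-\lambda U\phi=\sum_{k=1}^nR_k\Theta_k\big(Y^{(1)}-\lambda D^{(1)}\big)\phi .
\end{align}
The triangle and Cauchy--Schwarz inequalities give
\begin{align}
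\|S\phi-\lambda U\phi\|\le\sqrt n\,\big\|\big(Y^{(1)}-\lambda D^{(1)}\big)\phi\big\| .\label{Eq:One}
\end{align}

The channel is unidirectional, so $\psi_{\rm out}=S_n\cdots S_1\psi$. The function $U^{j-1}\psi$ is $\psi$ written in the variables
\begin{align*}
(t_j,\dots,t_n,t_1+T,\dots,t_{j-1}+T).
\end{align*}
These span less than $T$, and the first is $t_j$. For atom $j$ and $\phi=U^{j-1}\psi$, the right side of Eq.~\eqref{Eq:One} is therefore $\sqrt n\,\epsilon_j$. Finally, $U^n\psi=\psi_T$ and
\begin{align}
&\psi_{\rm out}-\lambda_1\cdots\lambda_n\psi_T\\
&=\sum_{j=1}^n\lambda_1\cdots\lambda_{j-1}\,S_n\cdots S_{j+1}(S_j-\lambda_jU)U^{j-1}\psi .\nonumber
\end{align}
Since $\|S_j\|\le1$ and $|\lambda_j|\le1$, Eq.~\eqref{Eq:Main} follows.

\section{Error of a uniform comb}\label{App:Uniform}

If $\mathrm{Re}\,p\ge0$ and $\mathrm{Re}\,p'\ge0$, then
\begin{align}
\Big|\frac{1-p}{1+p}-\frac{1-p'}{1+p'}\Big|=\frac{2|p-p'|}{|1+p|\,|1+p'|}\le2|p-p'| .\label{Eq:Lip}
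\end{align}
Let $y=|z|/\Delta<N/2$. Pairing the missing teeth $\pm m$ gives
\begin{align}
|p-p_\infty|&\le\frac2\pi\sum_{m>N/2}\frac{y}{m^2-y^2}\nonumber\\
&\le\frac2\pi\int_{N/2}^\infty\frac{y\,dm}{m^2-y^2}=\frac2\pi\artanh\frac{|z|}{W}.\label{Eq:Tail}
\end{align}
The second step uses the convexity of the summand. We also have $|Y-Y_\infty|\le2$. The convex function $(4/\pi)\artanh x$ vanishes at zero and reaches $2$ at $x=\tanh(\pi/2)>0.917$. Therefore, with $c=2.2/W$,
\begin{align}
|Y-Y_\infty|&\le\min(2,c|z|)\nonumber\\
&\le c\,(|\delta|+\gamma/2)+\min(2,c|\omega|).\label{Eq:Point}
\end{align}

As a function of $t_j$, the ordered wave function jumps at $t_{j-1}$ and at $t_{j+1}$. Let $\rho_j$ be the integral of $|\psi|^2$ over the remaining variables on the face $t_{j+1}=t_j$, and set $\rho_0=\rho_n=0$. Let $\partial_j\psi$ be the derivative inside the ordered region. Equation~\eqref{Eq:psi} gives
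\begin{align}
\sum_j\rho_j=\rho,\qquad\sum_j\|\partial_j\psi\|^2=n\bar\omega^2 .
\end{align}
We Fourier transform in $t_j$ alone and integrate by parts. Then $-\mi\omega\tilde\psi$ is the transform of $\partial_j\psi$ plus two boundary terms. At every $\omega$ these terms have the norms $\sqrt{\rho_{j-1}}$ and $\sqrt{\rho_j}$ in the other variables. Since
\begin{align}
\int\frac{d\omega}{2\pi}\min\Big(\frac4{\omega^2},c^2\Big)=\frac{4c}{\pi}<\frac{1.7^2}{W},
\end{align}
Eq.~\eqref{Eq:Point} yields
\begin{align}
\epsilon_j\le1.7\,\frac{\sqrt{\rho_{j-1}}+\sqrt{\rho_j}}{\sqrt W}+c\Big(\|\partial_j\psi\|+|\delta_j|+\frac\gamma2\Big).
\end{align}
Summing over $j$ with the Cauchy--Schwarz inequality gives Eq.~\eqref{Eq:Explicit}.

In the first $K$ sine modes, $\bar\omega\le\pi K/T$. On such states $a(t)$ acts as the annihilation operator of one normalized mode, times a factor of at most $\sqrt{2K/T}$. Hence
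\begin{align*}
\|a^2(t)\psi\|^2\le(n-1)\frac{2K}{T}\|a(t)\psi\|^2,
\end{align*}
and $\rho\le2n(n-1)K/T$. This gives Eq.~\eqref{Eq:Modes}.

\section{Retrieval by time reversal}\label{App:Reverse}

The whole chain obeys Eq.~\eqref{Eq:QSDE} with $\sigma=\sum_j\sigma_j$ and $G=\sum_jG_j+\sum_{j<k}\sigma_k^\dagger\sigma_j$~\cite{Gardiner1993,Carmichael1993}. Reversing the detunings and the order of the atoms turns $G$ into $G^\dagger$. The map $A$ that takes $n$ photons into the atoms at time $T$ has the kernel
\begin{align*}
(-1)^ne^{-G(T-t_n)}\sigma^\dagger\cdots e^{-G(t_2-t_1)}\sigma^\dagger\ket{g\cdots g}.
\end{align*}
After the reversal, emission at the times $s_1<\dots<s_n$ has the kernel
\begin{align*}
\bra{g\cdots g}\sigma e^{-G^\dagger(s_n-s_{n-1})}\cdots\sigma e^{-G^\dagger(s_1-T)} .
\end{align*}
With $s_j=2T-t_{n+1-j}$, this is the kernel of $(-1)^nA^\dagger$. The overlap of the output with the time-reversed input is thus $(-1)^n\|A\psi\|^2$, and a phase shifter removes the sign. Moreover $\|A\psi\|^2\ge F$, because the event counted by $F$ requires all $n$ photons to be in the atoms at $T$. The overlaps are nonnegative for every $n$, and the atoms always end in $\ket{g\cdots g}$. The overlap for a superposition is therefore their weighted mean.

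\section{Optimum fidelity for two photons}\label{App:Optimum}

Let $\gamma=0$ and $\psi=\sqrt2f(t_1)f(t_2)\theta(t_2-t_1)$. Write $f_T(t)=f(t-T)$, so that $\ell=\max_j(1-|\braket{f_T|Y_jf}|^2)$.

{\em Exact amplitude:} In every history that contributes to $\alpha=\braket{\psi_T|S_2S_1\psi}$, both atoms are excited at $t=T$. Each atom then has one interval in Eq.~\eqref{Eq:S} that contains $T$. This interval contributes the operator $Z_j$, which is $Y_j$ restricted to inputs before $T$ and outputs after $T$. It is a contraction. By Eq.~\eqref{Eq:h} it factors through the excited states, so its rank is at most $N$.

Before $T$ there are two possibilities. If atom 1 keeps the earlier photon, the two intervals start at $(t_1,t_2)$ with the amplitude $\psi$. Otherwise atom 1 first passes the earlier photon on to atom 2 and then keeps the later one. The amplitude for this is
\begin{align}
\chi(t_1,t_2)=\sqrt2\,f(t_1)\,(Y_1f)(t_2)\,\theta(t_1-t_2).
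\end{align}
Let the intervals end at $(s_1,s_2)$. If $s_1<s_2$, the photon from atom 1 passes the excited atom 2 freely. If $s_1>s_2$, it is scattered by $Y_2$. Projecting on $\psi_T$ gives
\begin{align}
\alpha&=\bra{\psi_T+\chi'}Z_1\otimes Z_2\ket{\psi+\chi},\label{Eq:alpha}\\
\chi'(s_1,s_2)&=\sqrt2\,(Y_2^\dagger f_T)(s_1)\,f_T(s_2)\,\theta(s_1-s_2).\nonumber
\end{align}
The supports show that $\chi\perp\psi$ and $\chi'\perp\psi_T$. The function $\chi$ involves only the part of $Y_1f$ before $T$, and $\chi'$ only the part of $Y_2^\dagger f_T$ after $T$. Each of these parts has squared norm at most $\ell$. Hence $\|\chi\|^2\le2\ell$ and $\|\chi'\|^2\le2\ell$.

{\em Bound for any comb:} In the variable $u=\int_0^t|f|^2dt'$, the function $\psi$ becomes the Volterra kernel $\sqrt2\,\theta(u_2-u_1)$ on the unit square. Its singular values are $\sqrt2/[\pi(k-\frac12)]$, $k=1,2,\dots$. Let $\Pi$ be a projector of rank at most $N$ acting on the first variable, and let $x=\|(1-\Pi)\psi\|$. By the Eckart--Young theorem,
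\begin{align}
x^2\ge\sum_{k>N}\frac{2}{\pi^2(k-\frac12)^2}\ge\frac{2}{\pi^2(N+\frac12)}=\mu^2 .
\end{align}
If $\sqrt{2\ell}\le\mu$, then
\begin{align}
\|\Pi(\psi+\chi)\|^2&\le1+\|\chi\|^2-(x-\|\chi\|)^2\nonumber\\
&\le1-x^2+2x\sqrt{2\ell}\nonumber\\
&\le1-\mu^2+2\mu\sqrt{2\ell}.
\end{align}
The same bound holds for $\psi_T+\chi'$. We can write $Z_1=\Pi'Z_1\Pi$ with two such projectors, so Eq.~\eqref{Eq:alpha} gives Eq.~\eqref{Eq:Converse}.

{\em Combs that approach the bound:} Fix $T$ and a continuous pulse $f$ that vanishes outside $(0,T)$ and has a square-integrable derivative. Both atoms carry the comb~\eqref{Eq:Comb} with $\delta=0$. Following the idea of compensating the dispersion of a finite comb~\cite{Moiseev2012}, we add teeth at $\pm y_kW$, where $y_k=1+k/Q$ and $k=1,\dots,Q^2$. Each has the rate $2W/(\pi Q)$. The integer $Q$ stays fixed as $N\to\infty$, and $Q=0$ denotes the uniform comb.

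Put $\omega=Wx$. For $|x|<1$ the missing teeth form a Riemann sum, as in Eq.~\eqref{Eq:Tail}, and
\begin{align}
p&=\mi\cot(\omega T/2)+\mi b(x)+o(1),\label{Eq:b}\\
b(x)&=\frac2\pi\Big[\int_1^\infty\frac{x\,dy}{y^2-x^2}-\frac1Q\sum_k\frac{x}{y_k^2-x^2}\Big].\nonumber
\end{align}
For $|x|>1$, $p$ tends to a function of $x$ alone. The convergence is locally uniform away from $\pm1$ and $\pm y_k$.

Define $\tau(\omega)=-Y(\omega)e^{-\mi\omega T}$. Then $|\tau|=1$, and $|1-\tau|\le{\rm const}\times|\omega|/W$ by Eqs.~\eqref{Eq:Lip} and~\eqref{Eq:Tail}. Expanding $Y$ in powers of $e^{\mi\omega T}$ gives
\begin{align}
\tau=\sum_{m\ge-1}c_m(x)e^{\mi m\omega T}+o(1).\label{Eq:tau}
\end{align}
For $|x|<1$ the series converges geometrically and $c_0=4/(2+\mi b)^2$. For $|x|>1$ only $c_{-1}$ is nonzero.

Let $\Xi=[1-\tau(\omega_1)\tau(\omega_2)]\tilde\psi$. The estimates of Appendix~\ref{App:Uniform} give $\|\Xi\|=O(N^{-1/2})$ and $\ell=O(N^{-2})$. In Eq.~\eqref{Eq:alpha} we may replace $Z_j$ by $Y_j$, because of the supports of the states. Since $\chi\perp\psi$ and $\chi'\perp\psi_T$, the terms containing $\chi$ or $\chi'$ add up to at most $2\|\Xi\|\sqrt{2\ell}+2\ell$. Thus
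\begin{align}
\alpha=1-\braket{\tilde\psi|\Xi}+O(N^{-3/2}).
\end{align}
Because $|\tau|=1$, we have $2\,\mathrm{Re}\braket{\tilde\psi|\Xi}=\|\Xi\|^2$. The sequence $\sqrt N\,\Xi$ is bounded and tends to zero on compact sets, so it converges weakly to zero. Hence $\braket{\tilde\psi|\Xi}=o(N^{-1/2})$, and
\begin{align}
1-F=\|\Xi\|^2+o(1/N).
\end{align}

Only the jump of $\psi$ matters at this order. Let $q=\sqrt2f^2$ and
\begin{align*}
\psi_0=q(t_2)\,e^{-(t_2-t_1)/T}\,\theta(t_2-t_1).
\end{align*}
The difference $\psi-\psi_0$ has no jump and has a square-integrable gradient, so it changes $\|\Xi\|$ by $O(1/N)$. With $E=\omega_1+\omega_2$ we have $\tilde\psi_0=\tilde q(E)/(T^{-1}+\mi\omega_1)$. Therefore, up to $o(1)$,
\begin{align}
W\|\Xi\|^2=\int\frac{dE\,dx}{(2\pi)^2}\,|\tilde q(E)|^2\,\frac{|1-\tau(Wx)\tau(E-Wx)|^2}{x^2+(WT)^{-2}} .
\end{align}
By the linear bound on $|1-\tau|$, the strip $|x|<x_0$ contributes $O(x_0)+O(1/W)$. Outside the strip the integrand is dominated by $4|\tilde q|^2/x^2$, and we may insert Eq.~\eqref{Eq:tau}.

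The numerator is $2-2\,\mathrm{Re}[\tau\tau]$. The product $\tau\tau$ consists of the terms
\begin{align*}
c_m(x)\,c_{m'}(-x)\,e^{\mi(m-m')WTx}\,e^{\mi m'ET}.
\end{align*}
Those with $m\ne m'$ vanish in the limit, by the Riemann--Lebesgue lemma. Those with $m'\ne0$ vanish on integration over $E$, because $q$ does not overlap its own translate by $m'T$. Only $c_0(x)c_0(-x)$ remains. Letting $x_0\to0$, we obtain
\begin{align}
W\|\Xi\|^2&\to\frac{2\kappa}{\pi}\|q\|^2,\\
\kappa&=1+\int_0^1\Big[1-\frac{16}{(4+b^2)^2}\Big]\frac{dx}{x^2}.\label{Eq:kappa}
\end{align}
With $\|q\|^2=2\int|f|^4dt$ and $W=\pi N/T$, this is Eq.~\eqref{Eq:Two}.

For the uniform comb $b=(2/\pi)\artanh x$. The substitution $x=\tanh u$ gives $\kappa=1+I(1)-I'(1)/2$, where
\begin{align}
I(s)=\int_0^\infty\frac{u^2\,du}{(u^2+\pi^2s^2)\sinh^2u}=s\Psi_1(s)-1-\frac1{2s}.
\end{align}
Here $\Psi_1$ is the trigamma function, and the last equality follows from Binet's second formula after one integration by parts. The values $\Psi_1(1)=\pi^2/6$ and $\Psi_1'(1)=-2\zeta(3)$ give the constant quoted in Eq.~\eqref{Eq:Two}.

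Finally, for $0<x<1$ the sum in Eq.~\eqref{Eq:b} is a lower Riemann sum of the integral. Hence $0\le b\le(2/\pi)\artanh x$, and $b\to0$ as $Q\to\infty$. Dominated convergence in Eq.~\eqref{Eq:kappa} gives $\kappa\to1$. The $2Q^2$ added teeth do not change the number of levels at leading order. Letting $f$ approach a flat pulse and comparing with Eq.~\eqref{Eq:Converse} proves Eq.~\eqref{Eq:Opt}.

\end{document}
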